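\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\crs}{\chi_{\mathrm{rs}}}
\newcommand{\ctr}{\chi_{\mathrm{tr}}}

\title{Tight Hardness and Approximation for Star and Acyclic Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is \emph{acyclic} if no cycle is bicolored, and it is a \emph{star coloring} if no path on four vertices is bicolored. Minimizing the number of colors in either sense has been known since 2007 to be NP-hard to approximate within $n^{1/3-\eps}$.

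We give a deterministic $O(n^{1/3})$-approximation algorithm for both problems, and also for star and acyclic bicoloring. It star colors every $d$-degenerate graph with $O(d\,n^{1/3})$ colors. We also prove that, for star coloring, the exponent $1/3$ cannot be improved by a promise that the optimum is about $n^\kappa$, for any $\kappa<2/3$, unless $\mathsf{NP}=\mathsf{ZPP}$.

We then consider restricted star coloring and triangular coloring, and show under the same assumption that they are hard to approximate within $n^{1/2-\eps}$. This is again tight. Together, these results determine the approximation exponent of all six problems, which are the standard coloring models for computing sparse Hessians and for computing sparse Jacobians by rows and columns.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices. Colorings are proper unless we say otherwise. A coloring of $G$ is \emph{acyclic} if every cycle receives at least three colors. It is a \emph{star coloring} if every path on four vertices, induced or not, receives at least three colors. We write $\chi_a(G)$ and $\chi_s(G)$ for the least numbers of colors in such colorings. Both notions go back to Gr\"unbaum~\cite{Gru}. Graphs of maximum degree $\Delta$ satisfy $\chi_a=O(\Delta^{4/3})$~\cite{AMR} and $\chi_s=O(\Delta^{3/2})$~\cite{FRR}.

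The algorithmic interest in these colorings comes from the computation of derivatives. Given a star coloring of the adjacency graph of a sparse Hessian, its entries can be read off from one matrix-vector product per color~\cite{CM}. Given an acyclic coloring, they can be recovered by substitution~\cite{CC}. Two earlier methods of Powell and Toint~\cite{PT} lead to stricter colorings. In a \emph{restricted star coloring}, the colors are integers, and the neighbors of each vertex that have a smaller color than it receive distinct colors. A coloring is \emph{triangular} if the vertices can be ordered so that the earlier neighbors of each vertex receive distinct colors. Denoting the optima by $\crs$ and $\ctr$, we have
\begin{equation}\label{eq:chain}
\chi_a\le\chi_s\le\crs \qquad\text{and}\qquad \chi_a\le\ctr\le\crs .
\end{equation}
Indeed, a bicolored cycle contains a bicolored path on four vertices, and such a path has an inner vertex of the larger color. For the second chain, consider the last vertex of a bicolored cycle, and order the vertices of a restricted star coloring by color.

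Computing a Jacobian by both rows and columns leads to \emph{star} and \emph{acyclic bicoloring}~\cite{CV,HS}. These are star and acyclic colorings of a bipartite graph with one neutral color that is not counted. No other color may appear on both sides, and the neighbors of a neutral vertex must receive distinct colors. We use only two immediate facts about them:
\begin{itemize}
\item[(B1)] A star (acyclic) bicoloring with $k$ colors is a star (acyclic) coloring with $k+1$ colors.
\item[(B2)] A star (acyclic) coloring of a bipartite graph with $k$ colors yields a bicoloring of the same kind with $2k$ colors, by using a separate copy of the palette on each side.
\end{itemize}
We refer to \cite{GMP} for a survey of these models and to \cite{MDG} for a recent account.

The remaining standard model is distance-2 coloring, whose approximability is understood: the ratio $O(\sqrt n)$ is achievable~\cite{McC} and the exponent is optimal~\cite{AGH}. For the six problems above there has been a polynomial gap. Gebremedhin, Tarafdar, Manne and Pothen~\cite{GTMP} proved that star and acyclic coloring are NP-hard to approximate within $n^{1/3-\eps}$. The same bound was obtained for bicoloring by Juedes and Jones~\cite{JJ12}, and for restricted star coloring by Shalu and Antony~\cite{SA}. On the algorithmic side, Juedes and Jones gave an $O(n^{2/3})$-approximation for bicoloring and later analyzed further greedy algorithms~\cite{JJ21}. To our knowledge, the best ratio that follows from the literature is $O(\sqrt n)$ for each of the six problems. It comes from the bound $\crs=O(d\sqrt n)$ for $d$-degenerate graphs, due to Karpas, Neiman and Smorodinsky~\cite{KNS}.

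The closest work to ours is that of Iacono, Micek, Morin and Reed~\cite{IMMR}. They proved that $d$-degenerate graphs satisfy $\crs\le c(d)\,n^{1/3}\log n$ for some function $c$. For fixed $d$, this also bounds $\chi_s$ and $\chi_a$. To obtain an approximation ratio for all graphs in this way, however, one needs $c(d)$ to be essentially linear in $d$. For restricted star coloring, this is false (Corollary~\ref{cor:extremal}).

\subsection{Our Results}

We close the gap for all six problems. The correct exponent is $1/3$ for four of them and $1/2$ for the other two.

In Section~\ref{sec:hard}, we prove that restricted star coloring and triangular coloring are hard to approximate within $n^{1/2-\eps}$ (Theorem~\ref{thm:hard-tri}). We also strengthen the known hardness of star coloring, whose hard instances have a very small optimum. We show that a gap of $n^{1/3-\eps}$ persists when the optimum is about $n^\kappa$, for every $\kappa<2/3$ (Theorem~\ref{thm:hard-star}). This range is the largest possible, since $n$ colors always suffice. Both theorems follow from one randomized construction.

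Section~\ref{sec:alg} contains our main result, a deterministic polynomial-time algorithm that star colors any $d$-degenerate graph with $O(d\,n^{1/3})$ colors (Theorem~\ref{thm:main}). The hidden constant is absolute, and the bound is tight up to a logarithmic factor for $d\approx n^\kappa$ and every $\kappa<2/3$. Since the degeneracy is at most twice the optimum, we obtain an $O(n^{1/3})$-approximation for star coloring, acyclic coloring, star bicoloring and acyclic bicoloring (Theorem~\ref{thm:approx}). This matches the lower bounds of \cite{GTMP,JJ12}. The two sections can be read independently.

\section{Hardness Results}\label{sec:hard}

As usual, $\chi(G)$ and $\alpha(G)$ denote the chromatic number and the independence number. We prove the following two theorems.

\begin{theorem}\label{thm:hard-star}
Fix a rational $\kappa\in[0,2/3)$ and $\eps\in(0,1/6)$. Unless $\mathsf{NP}=\mathsf{ZPP}$, no polynomial-time algorithm can tell which of the following holds for a given $n$-vertex bipartite graph $F$:
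\begin{itemize}
\item (Completeness) $\chi_s(F)\le n^{\kappa+\eps}$.
\item (Soundness) $\chi_s(F)> n^{\kappa+1/3-\eps}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:hard-tri}
Fix $\eps\in(0,1/4)$. Unless $\mathsf{NP}=\mathsf{ZPP}$, no polynomial-time algorithm can tell which of the following holds for a given $n$-vertex bipartite graph $F$:
\begin{itemize}
\item (Completeness) $\crs(F)\le n^{1/2+\eps}$.
\item (Soundness) $\ctr(F)> n^{1-\eps}$.
\end{itemize}
\end{theorem}

Since $\ctr\le\crs$, the second theorem has the following consequence.

\begin{corollary}\label{cor:hard-tri}
For every $\eps>0$, neither $\crs$ nor $\ctr$ can be approximated within $n^{1/2-\eps}$ in polynomial time, unless $\mathsf{NP}=\mathsf{ZPP}$.
\end{corollary}

\paragraph{High-level overview:}
The earlier reductions replace each edge of an $r$-vertex graph by $r$ paths of length two. This keeps a gap of about $r$ and produces about $r^3$ vertices. Each new vertex is responsible for a single edge, which is why the exponent is $1/3$. We instead take many copies of the hard graph, joined by a lexicographic product, and attach every new vertex to a random clique that meets all the copies. One new vertex then tests many edges at once. A proper coloring of the product passes all the tests. A coloring with large classes has many monochromatic edges, and the random tests find them.

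Graph products were developed as a tool for tight inapproximability in~\cite{CLN}. A randomized lexicographic product, with completeness for every outcome and soundness by a union bound, is used for tournaments in~\cite{CGKNT}. Our analysis has the same two parts, applied to a different random graph.

\subsection{Main Reduction Lemma}

Below, ``with high probability'' means with probability $1-o(1)$ as $r\to\infty$, uniformly in $G$.

\begin{lemma}\label{lem:red}
Given an $r$-vertex graph $G$ and positive integers $t,b$, one can sample in time polynomial in $r,t,b$ a $2t$-degenerate bipartite graph $F$ on $tr+b$ vertices with the following properties.
\begin{itemize}
\item[(a)] For every outcome, $\crs(F)\le t\,\chi(G)+1$.
\item[(b)] Fix $\kappa\in[0,2/3)$. If $t=\lceil r^{3\kappa}\rceil$ and $b=r^3$, then with high probability
\[\chi_s(F)>\frac{tr}{4000\,\alpha(G)\ln b}.\]
\item[(c)] Let $h=\lceil\log_2 r\rceil^2$. If $t=rh$ and $b=r^2h^2$, then with high probability
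\[\ctr(F)>\frac{tr}{4\,\alpha(G)}.\]
\end{itemize}
\end{lemma}

We first derive the theorems from the lemma. We reduce from the following problem of Feige and Kilian~\cite{FK}, whose hardness was made deterministic by Zuckerman~\cite{Zuc}.

\begin{theorem}[\cite{FK,Zuc}]\label{thm:fk}
For every $\eps>0$, it is NP-hard to distinguish $r$-vertex graphs $G$ with $\chi(G)\le r^\eps$ from those with $\alpha(G)\le r^\eps$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:hard-star} and~\ref{thm:hard-tri}]
Take $G$ from Theorem~\ref{thm:fk}, where we may assume that $r$ is large.

For Theorem~\ref{thm:hard-star}, use the parameters in (b), so that $r^3\le n\le 2r^3$. If $\chi(G)\le r^\eps$, then (a) and \eqref{eq:chain} give $\chi_s(F)\le 2r^{3\kappa+\eps}+1\le n^{\kappa+\eps}$. If $\alpha(G)\le r^\eps$, then with high probability
\[\chi_s(F)>\frac{r^{1+3\kappa-\eps}}{12000\ln r}\ge 2r^{1+3\kappa-3\eps}\ge n^{\kappa+1/3-\eps}.\]

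For Theorem~\ref{thm:hard-tri}, use the parameters in (c), so that $n=r^{2+o(1)}$. If $\chi(G)\le r^\eps$, then $\crs(F)\le hr^{1+\eps}+1\le n^{1/2+\eps}$. If $\alpha(G)\le r^\eps$, then with high probability $\ctr(F)>hr^{2-\eps}/4\ge n^{1-\eps}$.

Both reductions are always correct in the completeness case. A distinguishing algorithm would therefore give $\mathsf{NP}\subseteq\mathsf{coRP}$, which implies $\mathsf{NP}=\mathsf{ZPP}$.
\end{proof}

Taking $G=K_r$ in parts (b) and (c) gives unconditional lower bounds.

\begin{corollary}\label{cor:extremal}
For every $\kappa\in[0,2/3)$, there are arbitrarily large $d$-degenerate $n$-vertex graphs with $d=\Theta(n^\kappa)$ and $\chi_s=\Omega(d\,n^{1/3}/\log n)$. There are also arbitrarily large $d$-degenerate $n$-vertex graphs with $d=n^{1/2+o(1)}$ and $\crs\ge\ctr\ge n^{1-o(1)}$.
\end{corollary}

For completeness, we recall the known bound that our algorithm will match.

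\begin{proposition}[\cite{GTMP,JJ12}]\label{prop:known}
For every $\eps>0$, star coloring, acyclic coloring, star bicoloring and acyclic bicoloring are NP-hard to approximate within $n^{1/3-\eps}$.
\end{proposition}

\begin{proof}
Replace each edge of an $r$-vertex graph $G$ by $r$ paths of length two. The result $G'$ is bipartite and has at most $r^3$ vertices. Giving all new vertices one extra color shows that $\chi_s(G')\le\chi(G)+1$. An acyclic coloring of $G'$ with fewer than $r$ colors is proper on $G$, because two of the $r$ new vertices of each edge share a color. Hence $\chi_a(G')\ge\chi(G)\ge r/\alpha(G)$. Now apply Theorem~\ref{thm:fk}, together with (B1) and (B2) for the bicolorings.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:red}}

\subsubsection{The Random Graph}

Let $H$ be the lexicographic product of $K_t$ with $G$. Its vertex set is $A=[t]\times V(G)$. Each \emph{cloud} $A_i=\{i\}\times V(G)$ induces a copy of $G$, and any two vertices in different clouds are adjacent. Write $m=|A|=tr$. Clearly $\chi(H)\le t\chi(G)$ and $\alpha(H)=\alpha(G)$.

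Let $X$ be a set of $b$ new vertices. For each $x\in X$ and $i\in[t]$, draw $a_i(x)$ and $a'_i(x)$ uniformly from $V(G)$, all independently. Join $x$ to $(i,a_i(x))$. If $a_i(x)a'_i(x)\in E(G)$, join $x$ to $(i,a'_i(x))$ as well. These are the only edges of $F$. Thus $F$ is bipartite with sides $A$ and $X$. It is $2t$-degenerate, since the vertices of $X$ have degree at most $2t$.

\begin{proof}[Proof of part (a)]
Color $A$ by an optimal coloring of $H$, and give all of $X$ one new color, larger than the others. A vertex of $A$ has no neighbor of smaller color in $F$. The neighbors of a vertex of $X$ form a clique of $H$, so their colors are distinct.
\end{proof}

\subsubsection{Monochromatic Matchings}

A \emph{test matching} is a matching of $H$ with exactly $\lceil m/8\rceil$ edges. There are at most $m^m$ test matchings. Note that a coloring of $F$ need not be proper on $H$.

\begin{observation}\label{obs:matching}
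Suppose that a set $A'\subseteq A$ with $|A'|\ge m/2$ is colored arbitrarily with at most $m/(4\alpha(G))$ colors. Then $H[A']$ contains a test matching in which every edge is monochromatic.
\end{observation}

\begin{proof}
Take a maximal matching of monochromatic edges in $H[A']$. The unmatched vertices of any one color are independent in $H$. So at most $m/4$ vertices are unmatched, and the matching has at least $m/8$ edges.
\end{proof}

Fix an order of the two endpoints of every edge of $H$. Let $e$ be an edge with first endpoint $(i,u)$ and second endpoint $(j,v)$. We say that $x\in X$ \emph{hits} $e$ if
\[
\big(i\ne j,\ a_i(x)=u,\ a_j(x)=v\big)\qquad\text{or}\qquad\big(i=j,\ a_i(x)=u,\ a'_i(x)=v\big).
\]
This event has probability $1/r^2$, and it implies that $x$ is adjacent to both endpoints of $e$. Let $\lambda=\lceil m/8\rceil/r^2$.

\begin{lemma}\label{lem:hits}
Fix a test matching $P$, and let $Z_x$ be the number of its edges that $x$ hits. The variables $Z_x$ are independent, and
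\[\Pr[Z_x=0]\le\frac1{1+\lambda},\qquad \Pr[Z_x\ge\lambda/2]\ge\frac{\lambda}{4(1+\lambda)}.\]
\end{lemma}

\begin{proof}
Independence is clear, and $\mathbb E Z_x=\lambda$. Consider the events that $x$ hits two distinct edges of $P$. If they involve disjoint variables, they are independent. If they share a variable, they prescribe different values for it, because the two edges have no common endpoint. In that case they are mutually exclusive. Hence $\mathbb E Z_x^2\le\lambda+\lambda^2$. The Paley--Zygmund inequality gives $\Pr[Z_x>\theta\lambda]\ge(1-\theta)^2\lambda/(1+\lambda)$, and we take $\theta=0$ and $\theta=1/2$.
\end{proof}

\subsubsection{Soundness for Star Coloring}

\begin{proof}[Proof of part (b)]
Assume that $r$ is large, and set
\[\ell=\lceil\lambda/2\rceil,\qquad \mu=\frac{b\lambda}{4(1+\lambda)},\qquad s=\Big\lceil\frac{4r\ln b}{\ell}\Big\rceil,\qquad g=\lceil m/s\rceil .\]
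Since $\kappa<2/3$, the ratio $b/m$ is at least a fixed positive power of $r$. In particular, $m\le b$, so $\ell\le r$ and $s\le 5r\ln b/\ell$. We also have $b\lambda\ge mr/8$ and $1+\lambda\le3\ell$. Therefore
\begin{equation}\label{eq:mu}
\mu\ge\frac{\min\{b,b\lambda\}}{8}\ge16\,m\ln m\qquad\text{and}\qquad \mu\ge\frac{mr}{96\,\ell}.
\end{equation}
For a test matching $P$, call $x\in X$ \emph{$P$-rich} if it hits at least $\ell$ edges of $P$. For $S\subseteq X$, let $U_P(S)$ be the set of endpoints of the edges of $P$ that are hit by some vertex of $S$.

\begin{claim}\label{cl:rich}
With high probability, every test matching $P$ has at least $\mu/2$ $P$-rich vertices.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:hits}, the number of $P$-rich vertices for a fixed $P$ is binomial with mean at least $\mu$. By the Chernoff bound and \eqref{eq:mu}, it is smaller than $\mu/2$ with probability at most $e^{-\mu/8}\le m^{-2m}$. Take a union bound over $P$.
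\end{proof}

\begin{claim}\label{cl:blocks}
With high probability, there is no test matching $P$ with pairwise disjoint $s$-element sets $S_1,S'_1,\dots,S_g,S'_g\subseteq X$ such that, for every $j$, we have $|U_P(S_j)|\ge s\ell$ and no vertex of $S'_j$ has a neighbor in $U_P(S_j)$.
\end{claim}

\begin{proof}
Fix $P$ and the sets. Reveal the variables of the vertices in $S_1\cup\dots\cup S_g$. This determines the sets $U_j=U_P(S_j)$, and we may assume that each has size at least $s\ell$. Considering only the variables $a_i(y)$, a vertex $y\in S'_j$ has no neighbor in $U_j$ with probability at most
\[\prod_{i\in[t]}\Big(1-\frac{|U_j\cap A_i|}{r}\Big)\le e^{-s\ell/r}\le b^{-4}.\]
These $gs$ events are conditionally independent, so they all occur with probability at most $b^{-4gs}$. Since $m\le b$ and $m\le gs$, there are at most $m^m b^{2gs}\le b^{3gs}$ choices of $P$ and the sets.
\end{proof}

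Assume that both claims hold, and suppose that $F$ has a star coloring with $k\le m/(4000\,\alpha(G)\ln b)$ colors. Observation~\ref{obs:matching} gives a test matching $P$ of monochromatic edges. Cut the $P$-rich vertices of each color into \emph{blocks} of size $2s$, leaving fewer than $2s$ vertices of that color over. By \eqref{eq:mu}, the total number left over is at most
\[2sk\le \frac{mr}{400\,\ell}\le\frac{\mu}{4}.\]
By Claim~\ref{cl:rich}, the blocks cover at least $\mu/4\ge2m$ vertices, so there are at least $g$ blocks. Split each of the first $g$ blocks into two halves $S_j$ and $S'_j$.

Suppose that $x$ hits an edge $vv'\in P$ and that another vertex $y$ of the same block is adjacent to $v$. Then $v',x,v,y$ is a bicolored path, which is impossible. It follows that no vertex of $S'_j$ has a neighbor in $U_P(S_j)$. It also follows that no edge of $P$ is hit by two vertices of $S_j$, so $|U_P(S_j)|\ge 2s\ell$. This contradicts Claim~\ref{cl:blocks}.
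\end{proof}

\subsubsection{Soundness for Triangular Coloring}

Here the order of the vertices is not known in advance, so we need one argument for orders in which $X$ comes late and another for orders in which it comes early.

\begin{proof}[Proof of part (c)]
Now $m=r^2h$, $b=mh$ and $\lambda\ge h/8$. Assume that $r$ is large, and note that $\log m$ and $\log b$ are both $o(h)$.

\begin{claim}\label{cl:late}
With high probability, for every test matching $P$, fewer than $b/2$ vertices of $X$ hit no edge of $P$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:hits} and a union bound, the failure probability is at most $m^m2^b(1+\lambda)^{-b/2}$. Since $\lambda\ge15$, this is at most $m^m2^{-mh}=o(1)$.
\end{proof}

\begin{claim}\label{cl:early}
With high probability, for every $A'\subseteq A$ with $|A'|\ge m/2$ and every family of $\lceil b/8\rceil$ disjoint pairs in $X$, one of the pairs has a common neighbor in $A'$.
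\end{claim}

\begin{proof}
For a pair $x,y$ and a cloud $A_i$, the event that $(i,a_i(x))=(i,a_i(y))\in A'$ has probability $|A'\cap A_i|/r^2$. These events are independent over all clouds and all pairs of the family. So none of them occurs with probability at most $\exp(-\frac{m}{2r^2}\cdot\frac b8)=e^{-hb/16}$. There are at most $2^mb^b=e^{o(hb)}$ choices of $A'$ and the family.
\end{proof}

Assume that both claims hold, and suppose that $F$ has a triangular coloring with $k\le m/(4\alpha(G))$ colors. In the corresponding order, let $v^*$ be the $\lceil m/2\rceil$-th vertex of $A$. Let $A^-$ consist of the vertices of $A$ up to $v^*$, and let $A^+$ consist of those from $v^*$ onward. Both sets include $v^*$ and have size at least $m/2$.

First suppose that at least $b/2$ vertices of $X$ come after $v^*$. By Observation~\ref{obs:matching}, $H[A^-]$ contains a test matching of monochromatic edges. By Claim~\ref{cl:late}, some $x\in X$ after $v^*$ hits one of its edges. Then $x$ has two earlier neighbors of the same color, a contradiction.

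Otherwise, at least $b/2$ vertices of $X$ come before $v^*$. Since $k\le b/4$, they contain $\lceil b/8\rceil$ disjoint monochromatic pairs. By Claim~\ref{cl:early}, one of these pairs has a common neighbor in $A^+$. That vertex has two earlier neighbors of the same color, again a contradiction.
\end{proof}

\section{Approximation Algorithms}\label{sec:alg}

In this section, $G$ is the input graph, it has $n$ vertices and at least one edge, and $N(v)$ is the neighborhood of $v$. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. The least such $d$, the \emph{degeneracy}, is computable in polynomial time, as is an order in which every vertex has at most $d$ earlier neighbors. Any $p$ vertices of a $d$-degenerate graph span at most $dp$ edges. We use two standard observations.

\begin{observation}\label{obs:lower}
The degeneracy of $G$ is at most $2\chi_a(G)-2$.
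\end{observation}

\begin{proof}
Fix an acyclic coloring with $k$ colors and a subgraph with $p$ vertices, of which $p_i$ have color $i$. Any two colors induce a forest, so the subgraph has at most $\sum_{i<j}(p_i+p_j)=(k-1)p$ edges. Hence it has a vertex of degree at most $2k-2$.
\end{proof}

\begin{observation}\label{obs:out}
If every out-degree of a digraph is at most $D$, then its underlying graph is $2D$-degenerate.
\end{observation}

\begin{proof}
Any $p$ vertices span at most $Dp$ arcs.
\end{proof}

\subsection{Star Coloring $d$-Degenerate Graphs}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that finds a star coloring of any $d$-degenerate $n$-vertex graph with $O(d\,n^{1/3})$ colors. The hidden constant does not depend on $d$.
\end{theorem}

We peel $G$ into layers and color them in reverse order, with a new palette for each layer. The layering, the separate palettes and a final recoloring of the vertices that cause trouble all appear in~\cite{IMMR}. Separating pairs with many common neighbors is an idea from~\cite{AMR}.

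To obtain a bound that is linear in $d$, we must allow a vertex $x$ to have two neighbors $v,v'$ of the same color in a previously colored layer. The price is that $x$ must then avoid the colors of the other neighbors of $v$ in its own layer. We make sure that each $v$ causes only $O(n^{1/3})$ such vertices $x$ per layer. The resulting constraints form a digraph of out-degree $O(d\,n^{1/3})$, which can be colored greedily. To avoid losing a logarithmic factor, we choose the layers so that the palette sizes are bounded by two geometric series.

\subsubsection{Decomposition into Layers}

Let $q=d\lceil n^{1/3}\rceil$.

\begin{definition}\label{def:layers}
Let $T_0=V(G)$. Given $T_j$, write $n_j=|T_j|$ and $\tau_j=\lceil n_j^{1/3}\rceil$. If $n_j\le q$, set $J=j$ and stop. Otherwise, define the \emph{load} of $v\in T_j$ by
\[w_j(v)=\sum_{i<j}\frac{|N(v)\cap L_i|}{\tau_i},\]
and let
\[L_j=\Big\{v\in T_j:\ |N(v)\cap T_j|\le 8d\ \text{ and }\ w_j(v)\le\frac{96\,d\,\tau_0^2}{n_j}\Big\},\qquad T_{j+1}=T_j\setminus L_j .\]
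\end{definition}

For $j<J$, we also define
\[s_j=d\tau_j+\big\lceil (q^4/n_j)^{1/3}\big\rceil .\]
Layer $L_j$ will receive $O(s_j)$ colors.

\begin{lemma}\label{lem:layers}
We have $n_{j+1}\le n_j/2$ for every $j<J$, and $\sum_{j<J}s_j=O(q)$.
\end{lemma}

\begin{proof}
We prove the first statement by induction on $j$. Since $T_j$ spans at most $dn_j$ edges, at most $n_j/4$ of its vertices have more than $8d$ neighbors in $T_j$. For $i<j$, each vertex of $L_i$ has at most $8d$ neighbors in $T_i\supseteq T_j$. Using $n_i\le n/2^i$, we get
\[\sum_{v\in T_j}w_j(v)\le\sum_{i<j}\frac{8d\,n_i}{\tau_i}\le 8d\,n^{2/3}\sum_{i\ge0}2^{-2i/3}\le 24\,d\,\tau_0^2 .\]
So at most $n_j/4$ vertices violate the condition on the load, and $n_{j+1}\le n_j/2$.

For the second statement, $\tau_j\le2n_j^{1/3}$ gives $\sum_{j<J}d\tau_j=O(d\,n^{1/3})$, and in particular $J=O(q)$. Moreover, $n_j>2^{J-1-j}q$, so
\[\sum_{j<J}(q^4/n_j)^{1/3}\le q\sum_{i\ge0}2^{-i/3}=O(q).\qedhere\]
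\end{proof}

Suppose that $T_j$ has been colored. A vertex $x\notin T_j$ is \emph{pinned at} $v\in T_j$ if $x$ is adjacent to $v$ and to another vertex of $T_j$ that has the color of $v$.

\begin{definition}\label{def:good}
A coloring of $T_j$ is \emph{good} if
\begin{itemize}
\item[(G1)] it is a star coloring of $G[T_j]$, and
\item[(G2)] for every $v\in T_j$ and every $i<j$, at most $2\tau_i$ vertices of $L_i$ are pinned at $v$.
\end{itemize}
\end{definition}

\subsubsection{Coloring One Layer}

\begin{lemma}\label{lem:extend}
Let $j<J$. Any good coloring of $T_{j+1}$ can be extended in polynomial time to a good coloring of $T_j$, using $O(s_j)$ new colors.
\end{lemma}

\begin{proof}
Write $L=L_j$ and $s=s_j$. For distinct $v,v'\in L$, let
\[\omega(v,v')=\sum_{i<j}\frac{|N(v)\cap N(v')\cap L_i|}{\tau_i}.\]
For $i<j$, every vertex of $L_i$ has at most $8d$ neighbors in $L$. Hence, for every $v\in L$,
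\begin{equation}\label{eq:M}
\sum_{v'\in L\setminus\{v\}}\omega(v,v')\le 8d\,w_j(v)\le M,\qquad\text{where } M=\frac{768\,q^2}{n_j}.
\end{equation}
The definition of $s$ and the inequality $n_j>q$ give
\begin{equation}\label{eq:s}
M\le768\,s,\qquad n_j(8d)^3\le512\,s^3,\qquad n_jM^2\le768^2s^3 .
\end{equation}

Define a \emph{conflict digraph} $\Gamma$ on $L$. For distinct $x,y\in L$, it has an arc from $y$ to $x$ if at least one of the following holds:
\begin{itemize}
\item[(i)] $xy\in E(G)$;
\item[(ii)] $\omega(x,y)>1$;
\item[(iii)] $x$ is pinned at some neighbor of $y$ in $T_{j+1}$.
\end{itemize}

\begin{claim}\label{cl:order}
The set $L$ can be ordered so that each vertex is adjacent in $\Gamma$, in either direction, to at most $1584\,s$ earlier vertices.
\end{claim}

\begin{proof}
A vertex $y\in L$ has at most $8d$ neighbors in $T_j$. So it has at most $8d$ out-arcs of type (i) and, by (G2), at most $8d\cdot2\tau_j$ of type (iii). By \eqref{eq:M}, it has at most $M$ of type (ii). Its out-degree is thus at most $24d\tau_j+M\le792\,s$. Apply Observation~\ref{obs:out}.
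\end{proof}

We color $L$ in this order from a new palette of $1600\,s$ colors. Each vertex has at least $s$ \emph{available} colors, meaning colors that do not appear on its earlier neighbors in $\Gamma$. We choose among them so as to keep the following quantity small. For a coloring $c$ of $L$, let
\[
\Phi(c)=\sum_{(u_1,u_2,u_3,u_4)}[c(u_1)=c(u_3)]\,[c(u_2)=c(u_4)]
\;+\sum_{(v,v',v'')}\omega(v,v')\,\omega(v,v'')\,[c(v)=c(v')=c(v'')].
\]
Here the brackets denote indicators. The first sum is over ordered paths on four vertices in $G[L]$, and the second is over ordered triples of distinct vertices of $L$.

\begin{claim}\label{cl:phi}
In polynomial time, we can find a proper coloring $c$ of $\Gamma$ from the new palette with $\Phi(c)\le10^6s$.
\end{claim}

\begin{proof}
We use a pessimistic estimator~\cite{Rag}. A \emph{test} is an indicator $[c(u)=c(u')]$, and it is \emph{decided by} the later of $u$ and $u'$. Every term of $\Phi$ is a nonnegative weight times the product of two tests that are decided by different vertices. For a path this is immediate. For a triple, compare each of the two later vertices with the earliest one.

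When an initial segment of $L$ has been colored, let $\Psi$ be obtained from $\Phi$ by evaluating the tests decided by colored vertices and replacing every other test by $1/s$. Before any vertex is colored, \eqref{eq:M} and \eqref{eq:s} give
\[\Psi\le\frac{n_j(8d)^3+n_jM^2}{s^2}\le10^6s .\]
Let $u$ be the next vertex. Each term contains at most one test decided by $u$, and that test holds for at most one of the available colors of $u$. Therefore the average of the new value of $\Psi$ over the available colors is at most its current value. Give $u$ an available color that minimizes $\Psi$. At the end, $\Psi=\Phi(c)$. There are $O(n^4)$ terms, so this takes polynomial time.
\end{proof}

For $v\in L$, let $Y(v)$ be the sum of $\omega(v,v')$ over the vertices $v'\in L\setminus\{v\}$ with $c(v')=c(v)$. Let $R\subseteq L$ consist of one vertex from each bicolored path on four vertices in $G[L]$, together with all vertices $v$ with $Y(v)>2$.

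\begin{claim}\label{cl:R}
We have $|R|\le\Phi(c)\le10^6s$.
\end{claim}

\begin{proof}
Each bicolored path contributes at least $1$ to the first sum in $\Phi(c)$. Now let $Y(v)>2$. By (ii), every summand of $Y(v)$ is at most $1$. So the triples that start with $v$ contribute
\[Y(v)^2-\sum_{v'\ne v:\ c(v')=c(v)}\omega(v,v')^2\ \ge\ Y(v)^2-Y(v)\ >\ 1\]
to the second sum.
\end{proof}

Recolor each vertex of $R$ with a new color of its own. In total we have used $O(s)$ new colors. The recoloring only splits color classes. Hence the final coloring of $L$ is still proper on $\Gamma$, it has no bicolored path on four vertices in $G[L]$, and it satisfies $Y(v)\le2$ for every $v\in L$. It remains to check that the coloring of $T_j$ is good.

We begin with (G1). The coloring is proper by (i) and because the colors on $L$ are new. Suppose that some path on four vertices is bicolored. Each color class lies entirely in $L$ or entirely in $T_{j+1}$, and neither set contains such a path. So, up to reversal, the path is $v',x,v,y$ with $v,v'\in T_{j+1}$ and $x,y\in L$. Then $x$ is pinned at $v$, which is a neighbor of $y$. By (iii), $x$ and $y$ have different colors, a contradiction.

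For (G2), fix $i<j$. If $v\in T_{j+1}$, then its color class has not changed, and neither has the set of vertices of $L_i$ pinned at $v$. If $v\in L$, then the number of vertices of $L_i$ pinned at $v$ is at most
\[\sum_{v'\ne v:\ c(v')=c(v)}|N(v)\cap N(v')\cap L_i|\le\tau_iY(v)\le2\tau_i .\qedhere\]
\end{proof}

\subsubsection{The Algorithm}

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm 1:} StarColoring$(G,d)$

\smallskip
Input: A $d$-degenerate graph $G$ on $n$ vertices.

Output: A star coloring of $G$ with $O(d\,n^{1/3})$ colors.
\begin{enumerate}
\item Compute $L_0,\dots,L_{J-1}$ and $T_J$. (Definition~\ref{def:layers})
\item Give the vertices of $T_J$ distinct colors.
\item For $j=J-1,\dots,0$:
\begin{enumerate}
\item Build the conflict digraph $\Gamma$ on $L_j$ and order its vertices. (Claim~\ref{cl:order})
\item Color $L_j$ in this order from $1600\,s_j$ new colors, always taking an available color that minimizes $\Psi$. (Claim~\ref{cl:phi})
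\item Give each vertex of $R$ a new color of its own. (Claim~\ref{cl:R})
\end{enumerate}
\end{enumerate}
\end{minipage}}

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After Step 2, no vertex is pinned, so the coloring of $T_J$ is good. By Lemma~\ref{lem:extend}, Step 3 ends with a good coloring of $T_0=V(G)$, which is a star coloring of $G$. By Lemma~\ref{lem:layers}, there are $O(\log n)$ iterations, and the number of colors is at most
\[|T_J|+O\Big(\sum_{j<J}s_j\Big)=O(q)=O(d\,n^{1/3}).\qedhere\]
\end{proof}

\subsection{Approximation Ratios}

\begin{theorem}\label{thm:approx}
Star coloring, acyclic coloring, star bicoloring and acyclic bicoloring each have a deterministic polynomial-time $O(n^{1/3})$-approximation algorithm. For every $\eps>0$, none of them has a polynomial-time $n^{1/3-\eps}$-approximation algorithm unless $\mathsf P=\mathsf{NP}$.
\end{theorem}

\begin{proof}
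Let $d$ be the degeneracy of $G$, and let $k$ be the optimum of the problem in question. By \eqref{eq:chain} and (B1), we have $\chi_a(G)\le k+1$, so Observation~\ref{obs:lower} gives $d\le2k$. Theorem~\ref{thm:main} then returns a star coloring with $O(k\,n^{1/3})$ colors. This coloring is also acyclic, and (B2) turns it into a bicoloring of either kind with twice as many colors. The second statement is Proposition~\ref{prop:known}.
\end{proof}

Finally, we confirm that Corollary~\ref{cor:hard-tri} is tight. The bound below is that of~\cite{KNS}. We include a proof to show that it is algorithmic.

\begin{proposition}[\cite{KNS}]\label{prop:rs}
A restricted star coloring of a $d$-degenerate graph with at most $4d\sqrt n+1$ colors can be found in polynomial time. Consequently, restricted star coloring and triangular coloring have $O(\sqrt n)$-approximation algorithms.
\end{proposition}

\begin{proof}
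At most $2d\sqrt n$ vertices have degree more than $\sqrt n$. Give them distinct colors, smaller than all the colors used later. Let $G_0$ be the graph induced by the other vertices, ordered so that each has at most $d$ earlier neighbors.

Consider the vertices that precede a given vertex $v$ and are within distance two of it in $G_0$. At most $d\sqrt n$ of them are equal or adjacent to an earlier neighbor of $v$. At most $d\sqrt n$ of them are adjacent to a later neighbor of $v$. So we can color $G_0$ greedily with at most $2d\sqrt n+1$ new colors in such a way that vertices within distance two in $G_0$ get different colors.

If two neighbors of a vertex $w$ now share a color, then they lie in $G_0$ and $w$ does not. Hence $w$ has the smaller color, as required. The approximation ratio follows from \eqref{eq:chain} and Observation~\ref{obs:lower}.
\end{proof}

\section{Conclusions and Open Questions}

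We have shown that the approximation exponent is $1/3$ for star and acyclic coloring and for the two bicoloring problems, and that it is $1/2$ for restricted star and triangular coloring. For star coloring, the exponent stays $1/3$ when the optimum is about $n^\kappa$, for any $\kappa<2/3$. Our proof of this last fact produces bicolored paths rather than bicolored cycles, so it does not apply to acyclic coloring.

\begin{question}
For $0<\kappa<1$, how many colors are needed to acyclically color, in polynomial time, a graph with $\chi_a\le n^\kappa$?
\end{question}

Theorem~\ref{thm:main} and Corollary~\ref{cor:extremal} leave a logarithmic gap in the largest star chromatic number of a $d$-degenerate graph when $d$ grows polynomially with $n$, and it would be interesting to close it. It would also be interesting to derandomize Lemma~\ref{lem:red}, which would give Theorems~\ref{thm:hard-star} and~\ref{thm:hard-tri} under the assumption $\mathsf P\ne\mathsf{NP}$.

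\end{document}
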